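\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\cE{\mathcal{E}}
\def\cT{\mathcal{T}}
\def\cO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cF{\mathcal{F}}
\def\cX{\mathcal{X}}
\def\PP{\mathbb{P}}
\def\jj{\mathbf{j}}
\def\ac{\mathrm{ac}}
\def\cut{\mathrm{cut}}
\def\spl{\mathrm{split}}
\def\sd{\mathbin{\triangle}}

\title{An effective model of trees for unicellular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chapuy, F\'eray and Fusy proved that $2^{n+1}$ copies of the set of unicellular maps of genus $g$ with $n$ edges are in bijection with a set of decorated plane trees, in a way that preserves the underlying graph. Their bijection comes from Hall's marriage theorem, and they did not know how to compute it in polynomial time. We construct an explicit bijection, which runs in both directions in time $O(n+g\log g)$.

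It is a special case of a bijection between decorated forests and maps with any number of faces, where each face contains an odd number of dangling half-edges. From this extension we derive the Poulalhon-Schaeffer formula for unicellular $m$-constellations, for every $m$, without using characters.
\end{abstract}
\maketitle

\section{Introduction}

Gluing the sides of a polygon in pairs, so as to obtain an orientable surface, produces a graph embedded with a single face, called a unicellular map. These maps encode factorizations of a long cycle, moments of Gaussian matrices and cells of moduli spaces \cite{LZ}. They are counted by classical formulas of Walsh and Lehman \cite{WL}, Harer and Zagier \cite{HZ}, and Goupil and Schaeffer \cite{GS}.

A common explanation of these formulas was found by Chapuy, F\'eray and Fusy \cite[Theorem 5]{CFF}, building on \cite{Ch}. They proved that $2^{n+1}$ copies of the set of unicellular maps of genus $g$ with $n$ edges are in bijection with the set of \emph{C-decorated trees} of the same genus and size. These are plane trees with a permutation of their vertices whose cycles are odd and signed. Merging the vertices in each cycle gives back the graph of the map. This theorem has since become a basic tool for random maps of high genus \cite{ACCR,JL}.

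The theorem has two limitations. The first is that the bijection is only shown to exist. It is a perfect matching, provided by Hall's theorem, in a regular bipartite graph of exponential size. No polynomial-time implementation was known in \cite[Section 2.5]{CFF}, where a randomized substitute of cost $O(gn)$ is given instead, and we know of none found since. The second is that it concerns maps with one face and does not apply to constellations. A combinatorial proof of the formula of Poulalhon and Schaeffer \cite{PS} for unicellular $m$-constellations is posed as an open problem in \cite[Section 5]{CFF}, already for $m=3$.

This paper addresses both points. In Section~\ref{sec:bij} we give an explicit, deterministic bijection, computable in both directions in time $O(n+g\log g)$ (Theorem~\ref{thm:uni}). It needs only $4^g$ copies of each map if the signs are dropped. The construction uses neither the theorem of \cite{CFF} nor the trisections of \cite{Ch}. As in Tutte's method \cite{Tu}, we remove half-edges one at a time next to a root, which forces us to leave the class of unicellular maps. The right class turns out to be that of maps with \emph{legs} (dangling half-edges) in which every face contains an odd number of legs. Our main result (Theorem~\ref{thm:main}) is a graph-preserving bijection between these maps and decorated forests.

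Section~\ref{sec:count} draws the first consequences for maps with several faces.

In Section~\ref{sec:const} we use the case of several faces to multiply permutations one factor at a time. This proves the Poulalhon-Schaeffer formula for every $m$, from the bijection and an elementary count of forests. The proofs of this formula in \cite{PS,Ir} start from hook characters. The closest combinatorial work is that of Bernardi and Morales \cite{BM1,BM2}, who count \emph{colored} factorizations for every $m$. Their formula determines the same numbers after a change of basis of symmetric functions, but it does not display the genus.

\section{The main bijection}\label{sec:bij}

\subsection{Odd maps and decorated forests}

A \emph{graph} is a triple $G=(H,\alpha,V)$, where $H$ is a finite set of \emph{half-edges}, $\alpha$ is an involution of $H$, and $V$ is a partition of $H$ into non-empty sets called \emph{vertices}. The $2$-cycles of $\alpha$ are the \emph{edges}, and their number is denoted by $n(G)$. The fixed points of $\alpha$ are the \emph{legs}. The legs come with a total order, which isomorphisms must respect. A graph may be disconnected or empty.

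A \emph{rotation system} of $G$ is a permutation $\sigma$ of $H$ whose cycles are the vertices. The pair $(G,\sigma)$ is a \emph{map}, and its \emph{faces} are the cycles of $\sigma\alpha:h\mapsto\sigma(\alpha(h))$. We write $f(\sigma)$ for the number of faces, and set
\[
\mu(\sigma)=n(G)-|V|+f(\sigma).
\]
For a connected map of genus $g$, Euler's relation gives $\mu=2g+2f-2$. Since $\mu$ is additive over components, it is always nonnegative.

\begin{defin}
A rotation system is \emph{odd} if each face contains an odd number of legs. We denote by $\cM(G)$ the set of pairs $(\sigma,\beta)$, where $\sigma$ is an odd rotation system of $G$ and $\beta$ is a binary word of length $\mu(\sigma)$.
\end{defin}

Now let $\tau$ be any permutation of $H$, and call its cycles \emph{nodes}. Let $T(\tau)$ be the multigraph whose points are the nodes and one extra point $\infty$. Its edges are those of $G$, together with an edge to $\infty$ for each leg. Thus $T(\tau)$ is a tree if and only if $\tau$ and $\alpha$ define a plane forest with exactly one leg in each tree.

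\begin{defin}
A \emph{decorated forest} on $G$ is a pair $(\tau,\gamma)$ such that:
\begin{itemize}
\item $T(\tau)$ is a tree, and each node is contained in a vertex of $G$;
\item $\gamma$ is a permutation of the nodes, and for each vertex of $G$ the nodes it contains form one cycle of $\gamma$, of odd length.
\end{itemize}
We denote by $\cF(G)$ the set of decorated forests on $G$.
\end{defin}

A rooted map is the same thing as a connected map with one leg, placed in the root corner, considered up to isomorphism. With one leg, being odd means being unicellular, and then $\mu=2g$. As in \cite{CFF}, let $\cE_g(n)$ be the set of rooted unicellular maps of genus $g$ with $n$ edges. Let $\cO_g(n)$ be the set of rooted plane trees with $n$ edges, equipped with a permutation of their vertices that has $n+1-2g$ cycles, all of odd length. Giving a sign to each cycle yields the set $\cT_g(n)$ of C-decorated trees. We write $+$ or $\sum$ for disjoint unions, $k\cX$ for $k$ copies of $\cX$, and $\simeq$ for a bijection.

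\medskip

Suppose that $G$ has a leg. Let $e$ be the first leg, let $v$ be its vertex, and let $D=v\setminus\{e\}$. We define three kinds of graphs, each with one half-edge fewer than $G$.
\begin{itemize}
\item If $D=\emptyset$, then $G^\circ$ is obtained by deleting $e$ and $v$.
\item If $h\in D$ is not a leg, then $G_h$ is obtained by deleting $h$. The half-edge $\alpha(h)$ becomes a leg, and is put first in the order.
\item If $h\in D$ and $|D|\geq2$, then $G^h$ is obtained by deleting $e$ and replacing $v$ with the two vertices $\{h\}$ and $D\setminus\{h\}$.
\end{itemize}
We will show that $\cX=\cM$ and $\cX=\cF$ both satisfy
\begin{equation}\label{eq:rec}
\cX(G)\simeq
\begin{cases}
\cX(G^\circ)&\text{if }D=\emptyset,\\[1mm]
\displaystyle\sum_{h\in D,\ \alpha(h)\neq h}\cX(G_h)\ +\sum_{h,x\in D,\ h\neq x}\cX(G^h)&\text{otherwise.}
\end{cases}
\end{equation}
The summands on the right are named $\mathrm{erase}$, $\cut(h)$ and $\spl(h,x)$, respectively.

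\subsection{Recursive decomposition of odd maps}

\begin{prop}\label{prop:maps}
There is an explicit bijection \eqref{eq:rec} for $\cX=\cM$.
\end{prop}

\begin{proof}
If $D=\emptyset$, deleting $e$ removes one vertex and the face $(e)$. This changes neither $\mu$ nor oddness, and we keep $\beta$. Assume now that $D\neq\emptyset$.

A \emph{frame} consists of a half-edge $h\in D$, a word $w$ listing the elements of $D\setminus\{h\}$, and a cyclic order at each vertex other than $v$. A frame defines up to four rotation systems, whose cycles on what remains of $v$ are
\[
\sigma_0:(e\,h\,w),\qquad \sigma_1:(e\,w\,h),\qquad \sigma_c:(e\,w),\qquad \sigma_s:(h)(w).
\]
The first two are rotation systems of $G$. The third is one of $G_h$ and exists if $h$ is not a leg; we attach it to the summand $\cut(h)$. The fourth is one of $G^h$ and exists if $w$ is not empty; we attach it to the summand $\spl(h,x)$, where $x$ is the first letter of $w$.

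Let $i(\beta)$ be the first letter of $\beta$, with $i(\beta)=0$ if $\beta$ is empty. Each $(\sigma,\beta)\in\cM(G)$ determines a unique frame such that $\sigma=\sigma_{i(\beta)}$. Each element of the right-hand side of \eqref{eq:rec} also comes from a unique frame. It is therefore enough to construct the bijection frame by frame.

Suppose that $w$ is not empty, and let $x$ and $y$ be its first and last letters. Cut the faces of $\sigma_s$ just before $h$ and just before $x$. This produces a word $U$ starting with $h$ and a word $W$ starting with $x$. One of them ends with $\alpha(h)$ and the other with $\alpha(y)$. We are in \emph{case A} if $U$ ends with $\alpha(h)$, and in \emph{case B} otherwise.

Let $p$ and $q$ be the numbers of legs of $G$ in $U$ and $W$, and let $U'$ be $U$ without its first letter. The faces that meet $U$, $W$ or $e$, and their numbers of legs, are as follows (recall that $\alpha(h)$ is a leg of $G_h$).
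\[
\begin{array}{c|cc|cc}
 &\multicolumn{2}{c|}{\text{case A}}&\multicolumn{2}{c}{\text{case B}}\\ \hline
\sigma_0&(U\,W\,e)&p+q+1&(U\,e)(W)&p+1,\ q\\
\sigma_1&(U\,e\,W)&p+q+1&(U)(W\,e)&p,\ q+1\\
\sigma_c&(U')(W\,e)&p+1,\ q+1&(U'\,e\,W)&p+q+2\\
\sigma_s&(U)(W)&p,\ q&(U\,W)&p+q
\end{array}
\]
If $w$ is empty, then $\sigma_0=\sigma_1$ has a face $(U\,e)$ with $U$ running from $h$ to $\alpha(h)$. We count this as case A, with $W$ empty and $q=0$. If $h$ is a leg, we are in case A with $U=h$ and $p=1$. In these two situations the table assigns a face with an even number of legs to the rotation system that does not exist, so they need no separate treatment.

All the other faces are common to the four rotation systems. We may assume that each of them has an odd number of legs, since otherwise the frame contributes to neither side. Note that $n(G)-|V|$ decreases by $1$ when $G$ is replaced with $G_h$ or $G^h$.

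\emph{Case A.} If $p+q$ is odd, none of the four rotation systems is odd. If $p+q$ is even, then $\sigma_0$ and $\sigma_1$ are odd, and so is exactly one of $\sigma_c,\sigma_s$, which we call $\sigma'$. These three have the same value of $\mu$. The rule
\[
(\sigma_{i(\beta)},\beta)\longmapsto(\sigma',\beta)
\]
is a bijection, as $\beta$ runs over all words of length $\mu$ on both sides.

\emph{Case B.} If $p+q$ is even, none of the four rotation systems is odd. If $p+q$ is odd, then $\sigma_c$ and $\sigma_s$ are odd, and $\sigma_i$ is odd for exactly one $i\in\{0,1\}$. Moreover $\mu(\sigma_i)=\mu(\sigma_c)+2=\mu(\sigma_s)+2$. The elements of $\cM(G)$ with this frame are the pairs $(\sigma_i,\beta)$ where $\beta$ starts with $i$. Hence the rule
\[
(\sigma_i,\ i\,0\,\beta')\longmapsto(\sigma_c,\beta'),\qquad
(\sigma_i,\ i\,1\,\beta')\longmapsto(\sigma_s,\beta')
\]
is a bijection.
\end{proof}

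\subsection{Recursive decomposition of decorated forests}

The second case below trades two nodes for a leaf and a marked corner, in the spirit of R\'emy's procedure \cite{Re}.

\begin{prop}\label{prop:forests}
There is an explicit bijection \eqref{eq:rec} for $\cX=\cF$.
\end{prop}

\begin{proof}
Let $(\tau,\gamma)\in\cF(G)$, let $P_0$ be the node containing $e$, and let $(P_0,P_1,\dots,P_{2k})$ be its cycle in $\gamma$. If $D=\emptyset$, then $P_0=(e)$ and $k=0$, and we delete $P_0$. Assume now that $D\neq\emptyset$.

\emph{First case: $P_0\neq(e)$.} Let $h=\tau(e)$. It is not a leg, since otherwise $T(\tau)$ would have two edges between $P_0$ and $\infty$. Delete $h$ from $P_0$ and keep $\gamma$. In $T(\tau)$, this moves a branch that does not contain $\infty$ from $P_0$ to $\infty$. We thus get an element of $\cF(G_h)$, which we put in the summand $\cut(h)$.

Conversely, in any element of $\cF(G_h)$, the branch attached to $\infty$ by the leg $\alpha(h)$ does not contain the leg $e$. So inserting $h$ just after $e$ gives an element of $\cF(G)$, and this inverts the construction.

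\emph{Second case: $P_0=(e)$.} Then $k\geq1$. Delete $P_0$, which is a leaf of $T(\tau)$. The path from $P_1$ to $P_2$ in $T(\tau)$, which may go through $\infty$, leaves $P_1$ by a half-edge $h$ and enters $P_2$ by a half-edge $y$. Write $P_1=(h\,u)$ and $P_2=(y\,u')$, where $u$ and $u'$ are possibly empty words. Replace these two nodes with
\[
(h)\qquad\text{and}\qquad Q=(u\,y\,u'),
\]
and let $x$ be the first letter of the word $u\,y\,u'$. This moves to $P_2$ the branches at $P_1$ that do not contain $P_2$, so we still have a tree. Replace the cycle of $\gamma$ with the fixed point $(h)$ and the odd cycle $(Q,P_3,\dots,P_{2k})$. We get an element of $\cF(G^h)$, which we put in the summand $\spl(h,x)$.

Conversely, take any element of $\cF(G^h)$ and any $x\in D\setminus\{h\}$. Let $Q$ be the node containing $x$, and let $y$ be the half-edge by which the path from the leaf $(h)$ enters $Q$. Reading $Q$ from $x$ gives a unique factorization $u\,y\,u'$. Replace $(h)$ and $Q$ with $P_1=(h\,u)$ and $P_2=(y\,u')$. The branches that move do not contain $(h)$, so we still have a tree, in which the path from $P_1$ to $P_2$ goes from $h$ to $y$. Finally add $P_0=(e)$, and put $P_0,P_1,P_2$ in place of $Q$ in its cycle. The two constructions are inverse to each other.
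\end{proof}

\subsection{The main result}

A \emph{history} of $G$ is defined recursively. The empty graph has one history, and a non-empty graph without legs has none. Otherwise a history of $G$ is the name of a summand in \eqref{eq:rec}, followed by a history of the graph in that summand. Each history has $|H|$ steps.

\begin{theo}\label{thm:main}
For every graph $G$ there is an explicit bijection
\[
\Psi_G:\cM(G)\longrightarrow\cF(G),
\]
and these bijections commute with isomorphisms of graphs. To compute $\Psi_G$, one decomposes the map by Proposition~\ref{prop:maps}, and builds the forest by reading the resulting history backwards with Proposition~\ref{prop:forests}.
\end{theo}

\begin{proof}
If $G$ is empty, then $\cM(G)$ and $\cF(G)$ are singletons. If $G$ is non-empty and has no leg, they are empty. By induction on $|H|$, Propositions~\ref{prop:maps} and~\ref{prop:forests} therefore put both sets in bijection with the set of histories of $G$. No step uses the names of the half-edges, so the construction commutes with isomorphisms.
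\end{proof}

As an example, take the map of genus $1$ with one vertex $(e\,a\,b\,\bar a\,\bar b)$, one leg $e$, and two loops $\{a,\bar a\}$ and $\{b,\bar b\}$. The table gives its four histories, without their two final erasures, and the unique cycle of $\gamma$ in each image.
\[
\begin{array}{c|l|l}
\beta&\text{history}&\gamma\\ \hline
00&\cut(a),\ \cut(\bar b),\ \spl(\bar a,e)&\big((e\,a),\,(b),\,(\bar a\,\bar b)\big)\\
01&\cut(a),\ \spl(\bar b,e),\ \cut(b)&\big((e\,a\,\bar b),\,(b),\,(\bar a)\big)\\
10&\cut(\bar b),\ \cut(a),\ \spl(e,b)&\big((e\,\bar b),\,(b\,a),\,(\bar a)\big)\\
11&\cut(\bar b),\ \spl(a,\bar a),\ \cut(\bar a)&\big((e\,\bar b\,\bar a),\,(b),\,(a)\big)
\end{array}
\]
These are the two plane trees with two edges, each with its two $3$-cycles.

\subsection{Running time}

We count operations on machine words of logarithmic size. We use two standard data structures, both with cost $O(\log N)$ per operation on $N$ items. Balanced binary trees maintain lists under splitting and concatenation, find the list containing an item, and count the flagged items in a list. The dynamic trees of Sleator and Tarjan \cite{ST} maintain a forest under insertion and deletion of edges and change of root, and find nearest common ancestors.

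\begin{prop}\label{prop:time}
If $G$ has $N\geq 2$ half-edges, then $\Psi_G$ and $\Psi_G^{-1}$ can be computed in time $O(N\log N)$.
\end{prop}

\begin{proof}
It suffices to perform each step of the two decompositions, forwards or backwards, in time $O(\log N)$.

For maps, we store $\sigma^{\pm1}$ and $\alpha$ in arrays, $\beta$ in a stack, and each face as a list in which the legs are flagged. By the table in the proof of Proposition~\ref{prop:maps}, a bounded number of list operations extracts $U$ and $W$ from any of the four rotation systems, and builds any other one. This also gives the case and the numbers $p,q$.

For forests, we store each node as a list, and $\gamma$ as a doubly linked structure on these lists. A step makes a bounded number of changes to them. It remains to find, given two nodes $P$ and $P'$, the half-edge by which the path towards $P'$ leaves $P$.

To this end, replace each node in $T(\tau)$ with a path through its half-edges, in the order of its list, and store the result as a dynamic tree. Each step deletes and then inserts a bounded number of edges of this tree. If we root it at a half-edge of $P'$, the required half-edge is the nearest common ancestor of the two ends of the path of $P$.
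\end{proof}

For unicellular maps we can do better, by first reducing the map to its \emph{scheme}, as in \cite{CMS}.

\begin{theo}\label{thm:uni}
For all $n\geq1$ and $g\geq0$ there are explicit bijections
\[
4^g\,\cE_g(n)\simeq\cO_g(n)\qquad\text{and}\qquad 2^{n+1}\cE_g(n)\simeq\cT_g(n)
\]
that preserve the underlying rooted graph. These bijections and their inverses can be computed deterministically in time $O(n+g\log g)$.
\end{theo}

\begin{proof}
For $g=0$ the first bijection is the identity. Let $g\geq1$, and let $G$ be a connected graph with one leg, $n$ edges and $n+1-2g$ vertices. The leg counts in the degree of its vertex.

Repeatedly delete a vertex of degree $1$ together with its edge, and call the result the core. Then suppress the vertices of degree $2$, by joining their two edges into one edge, or their edge and their leg into one leg. We get a graph $K$ with one leg and minimum degree at least $3$. If $K$ has $n'$ edges, then $2n'+1\geq3(n'+1-2g)$. So $K$ has at most $12g-3$ half-edges.

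These operations preserve unicellularity. They also apply to decorated forests. Indeed, a vertex of degree at most $2$ consists of a single node, because it has an odd number of nodes. Moreover, deleting a leaf never empties the adjacent node, which keeps its half-edge towards $\infty$.

It follows that a unicellular map is described by a unicellular map on $K$, and a decorated tree by a decorated tree on $K$, together with the same additional data:
\begin{itemize}
\item the number of suppressed vertices on each edge of $K$ and on its leg;
\item for each half-edge of the core, the sequence of plane trees grafted just after it.
\end{itemize}
These data are arbitrary on both sides, and with $K$ they determine the underlying graph. They can be extracted and reinserted in time $O(n)$.

We apply $\Psi_K$, with a word $\beta$ of length $2g$ as the index of the copy, and keep the additional data. All this commutes with isomorphisms, so it defines the first bijection. The time bound follows from Proposition~\ref{prop:time}.

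For the second bijection, index the copies by binary words of length $n+1$. The first $2g$ letters form $\beta$. The other $n+1-2g$ letters are the signs of the cycles, taken in order of first appearance in a depth-first traversal of the tree.
\end{proof}

\begin{remark}
The time is linear in $n$ as long as $g=O(n/\log n)$. For every $g\leq n/2$, permutations with one cycle of length $2g+1$ show that $|\cO_g(n)|\geq\frac1{n+1}\binom{2n}{n}(2g)!$. So the number of operations is always at most a constant times $\log|\cO_g(n)|$, the number of bits needed to specify the output.
\end{remark}

\section{Counting maps with several faces}\label{sec:count}

\subsection{Two corollaries}

A \emph{bicellular} map is a connected map with two faces and one leg in each. Han and Reidys \cite{HR} relate these maps to unicellular maps with one more edge. Theorem~\ref{thm:main} gives them a forest model of their own.

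\begin{corol}
There is an explicit graph-preserving bijection between $4^{g+1}$ copies of the set of bicellular maps of genus $g$ with $n$ edges and the following objects: ordered pairs of rooted plane trees with $n$ edges in total, equipped with a permutation of their vertices that has $n-2g$ cycles, all odd, at least one of which meets both trees.
\end{corol}

\begin{proof}
Apply Theorem~\ref{thm:main} to connected graphs with two legs. An odd map on such a graph is bicellular, with $\mu=2g+2$ and $n-2g$ vertices. A decorated forest with two trees has a connected underlying graph exactly when some cycle meets both trees.
\end{proof}

For any number of legs we obtain a bijective proof of the following identity. Its case $k=1$ is the Harer-Zagier formula \cite{HZ}.

\begin{corol}
For $k\geq1$ and $n\geq0$, summing over the isomorphism classes of odd maps $M$ with $k$ legs and $n$ edges, connected or not, we have
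\[
\sum_M2^{f(M)}x^{|V(M)|}=\frac{k\,(2n+k-1)!}{2^n\,n!}\,[y^{n+k}]\Big(\frac{1+y}{1-y}\Big)^x .
\]
\end{corol}

\begin{proof}
By Theorem~\ref{thm:main}, $2^n$ times the left-hand side counts decorated forests with a weight $2x$ per cycle. There are $\frac{k}{2n+k}\binom{2n+k}{n}$ plane forests with $k$ ordered rooted trees and $n$ edges, and each has $n+k$ nodes. Permutations with odd cycles, with this weight, have exponential generating function $\exp(2x\sum_{j\text{ odd}}y^j/j)=\big(\frac{1+y}{1-y}\big)^x$.
\end{proof}

\subsection{A formulation with markings}

We restate Theorem~\ref{thm:main} in a form suited to prescribed degrees. The way of cutting vertices used here is the vertex explosion of Bernardi \cite{Be}.

A \emph{marking} of a map is a set of half-edges that contains all the legs, exactly one half of each edge, and an odd number of half-edges at each vertex. Cut the cyclic order at each vertex just before each marked half-edge. This divides the vertex into \emph{pieces}, each starting with its only marked half-edge. If a piece starts with a half-edge $h$ that is not a leg, we say that it \emph{points to} the piece containing $\alpha(h)$. The marking is \emph{acyclic} if following the pointers from any piece leads to a piece that starts with a leg. Let $\ac(\sigma)$ be the number of acyclic markings of $(G,\sigma)$.

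\begin{prop}\label{prop:mark}
For every graph $G$, summing over its rotation systems,
\[
\sum_{\sigma\ \mathrm{odd}}2^{\mu(\sigma)}=\sum_{\sigma}\ac(\sigma).
\]
\end{prop}

\begin{proof}
The left-hand side is $|\cM(G)|=|\cF(G)|$. Given a decorated forest, mark in each node the half-edge leading towards $\infty$. Write each node as a word starting with this half-edge, and concatenate these words along the cycles of $\gamma$. This gives a rotation system with an acyclic marking.

Conversely, given an acyclic marking, take the pieces as nodes and their cyclic order around each vertex as $\gamma$. Then $T(\tau)$ is connected and has one edge per node, so it is a tree. The two constructions are inverse to each other.
\end{proof}

\section{Counting constellations}\label{sec:const}

\subsection{The Poulalhon-Schaeffer formula}

Let $\lambda^{(1)},\dots,\lambda^{(m)}$ be partitions of $n\geq1$, of lengths $\ell_1,\dots,\ell_m$. Let $c_{\boldsymbol\lambda}$ be the number of factorizations of a fixed $n$-cycle as a product $\rho_1\cdots\rho_m$, where $\rho_i$ has cycle type $\lambda^{(i)}$. This is also the number of rooted unicellular $m$-constellations with these vertex degrees \cite[Chapter 1]{LZ}. Their genus $g$ is given by
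\[
\sum_{i=1}^m(n-\ell_i)=n-1+2g.
\]

For a partition $\lambda$ of length $\ell$ with $m_j$ parts equal to $j$, we use the notation of \cite{CFF}:
\[
a(\lambda)=\prod_jm_j!,\qquad
S_g(\lambda)=(\ell+2g-1)!\sum_{p_1+\dots+p_\ell=g}\ \prod_{j=1}^\ell\frac1{2p_j+1}\binom{\lambda_j-1}{2p_j}.
\]
Given disjoint sets $R_1,\dots,R_m$ of sizes $r_1,\dots,r_m$, let $Q(r_1,\dots,r_m)$ be the number of partitions of their union into $n-1$ blocks of odd size, each block containing at most one element of each $R_i$. We set $Q=0$ if some $r_i$ is negative.

\begin{theo}[Poulalhon and Schaeffer \cite{PS}]\label{thm:PS}
If $g$ is a nonnegative integer, then
\[
c_{\boldsymbol\lambda}=\frac{n^{m-1}}{4^g\prod_ia(\lambda^{(i)})}\sum_{g_0+g_1+\dots+g_m=g}Q(r_1,\dots,r_m)\prod_{i=1}^mS_{g_i}(\lambda^{(i)}),
\]
where the $g_i$ are nonnegative and $r_i=n-\ell_i-2g_i$.
\end{theo}

In this sum $r_1+\dots+r_m=n-1+2g_0$. The expression in \cite{PS} (see also \cite[Theorem 2]{Ir}) is obtained by expanding $Q$ according to the sizes of the blocks that are not singletons. For $m=3$ there are $g_0$ such blocks, all of size $3$. Then $Q=(g_0!)^2\prod_i\binom{r_i}{g_0}$, which gives the formula discussed in \cite[Section 5]{CFF}.

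\subsection{Products of permutations and symmetric differences}

Write $[n]=\{1,\dots,n\}$. For a permutation $\rho$ of $n$ elements with cycle lengths $\lambda_1,\dots,\lambda_\ell$, set
\[
\Phi_\rho(t)=\prod_{j=1}^\ell\big((1+t)^{\lambda_j}-(1-t)^{\lambda_j}\big)=\sum_{k=1}^n\Phi_k(\rho)\,t^k.
\]
Thus $\Phi_k(\rho)$ is $2^\ell$ times the number of $k$-subsets that meet each cycle in an odd number of points, and $\Phi_\rho(1)=2^n$.

Define a random subset $A(\rho)$ of $[n-1]$ by choosing $k$ with probability $2^{-n}\Phi_k(\rho)$, and then a uniform subset of size $n-k$. If $\rho$ is itself random, we do this conditionally on $\rho$.

\begin{theo}\label{thm:conv}
Let $\rho_1,\dots,\rho_m$ be independent random permutations of $[n]$, each with a law invariant under conjugation. Let $A_1,\dots,A_m$ be independent, with $A_i$ distributed as $A(\rho_i)$. Then $A(\rho_1\cdots\rho_m)$ has the same law as the symmetric difference $A_1\sd\cdots\sd A_m$.
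\end{theo}

Up to a change of variables, $\Phi_\rho$ is the generating polynomial of hook characters used by Biane \cite{Bi} and Irving \cite{Ir}. Our proof makes no use of this fact. It relies on Proposition~\ref{prop:mark} and on a classical count of Cayley type, which we prove for completeness.

\begin{lem}\label{lem:cayley}
Let $Z$ and $B$ be sets of size $b\geq1$, let $\psi:Z\to B\cup\{\infty\}$, and let $r=|\psi^{-1}(\infty)|$. There are exactly $r\,(b-1)!$ bijections $\eta:B\to Z$ such that iterating $\psi\circ\eta$ from any element of $B$ leads to $\infty$.
\end{lem}

\begin{proof}
This is clear if $r=0$ or $b=1$. Otherwise fix $z$ with $\psi(z)=\infty$, and choose $y=\eta^{-1}(z)$. Delete $z$ and $y$, and send the elements of $\psi^{-1}(y)$ to $\infty$. By induction on $b$, the number of bijections is
\[
\sum_{y\in B}\big(r-1+|\psi^{-1}(y)|\big)(b-2)!=\big(b(r-1)+b-r\big)(b-2)!=r\,(b-1)!.\qedhere
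\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
A product of independent conjugation-invariant permutations is conjugation-invariant, so by induction we may take $m=2$. By conditioning, we may assume that $\rho_1$ and $\rho_2$ have fixed cycle types. Both random sets have laws invariant under permutations of $[n-1]$, so it suffices to compare their sizes.

Fix permutations $\rho$ and $\pi$ with these two cycle types, acting on disjoint sets $X$ and $Y$ of $n$ elements. We call the elements of $X$ \emph{white} half-edges and those of $Y$ \emph{black} half-edges. For a bijection $\theta:X\to Y$, put $\rho_\theta=\rho\,\theta^{-1}\pi\,\theta$. When $\theta$ is uniform, the cycle type of $\rho_\theta$ is distributed as that of $\rho_1\rho_2$.

For $\jj=(j_z)_{z\in X}$ with nonnegative integer entries, let $M(\theta,\jj)$ be the following map. Its vertices are the cycles of $\rho$ and $\pi$, its edges are the pairs $\{z,\theta(z)\}$, and $j_z$ legs are inserted just before each $z\in X$. Its faces correspond to the cycles of $\rho_\theta$, and the legs inserted before $z$ lie in the face of $z$.

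\smallskip
\emph{Step 1: applying the bijection.} Fix the number $k_v$ of legs at each white vertex $v$, and give names to these legs. Each $\theta$ then defines a graph. Apply Proposition~\ref{prop:mark} to it, and sum over $\theta$.

A rotation system consists of cyclic orders of the elements of $X\cup Y$ at the vertices, together with an insertion of the legs. Any choice of cyclic orders is carried to $(\rho,\pi)$ by a relabelling that preserves each vertex, and this relabelling only permutes the bijections $\theta$. So all choices contribute equally, on each side of the identity. Moreover, each $\jj$ compatible with the numbers $k_v$ comes from $\prod_vk_v!$ insertions, and neither $\mu$, oddness nor $\ac$ depends on the names of the legs.

Dividing by these common factors, multiplying by $2^{|V|}$ and summing over the numbers $k_v$, we get
\begin{equation}\label{eq:sum}
2^n\sum_{\theta,\jj:\ M(\theta,\jj)\text{ odd}}2^{f(M(\theta,\jj))}\,t^{|\jj|}
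=2^{|V|}\sum_{\theta,\jj}\ac\big(M(\theta,\jj)\big)\,t^{|\jj|},
\end{equation}
where $|\jj|=\sum_zj_z$ and $|V|$ is the total number of cycles of $\rho$ and $\pi$.

On the left, a cycle of $\rho_\theta$ of length $d$ contributes the factor
\[
(1-t)^{-d}-(1+t)^{-d}=\frac{(1+t)^d-(1-t)^d}{(1-t^2)^d}.
\]
So the left-hand side of \eqref{eq:sum} equals $2^n(1-t^2)^{-n}\sum_\theta\Phi_{\rho_\theta}(t)$.

\smallskip
\emph{Step 2: counting the gluings.} On the right of \eqref{eq:sum}, we choose $\jj$ and the marked half-edges first, and $\theta$ last. We distribute the factor $2^{|V|}$ as a weight $2$ per vertex. The choices of $b$ marked black half-edges have total weight $\Phi_b(\pi)$, and $b\geq1$. Exactly $n-b$ elements of $X$ must then be marked. Let $r$ be the number of unmarked elements of $X$ whose piece starts with a leg.

There are $(n-b)!$ ways to match the marked elements of $X$ with the unmarked elements of $Y$. Fix one of them. Let $Z$ be the set of unmarked elements of $X$, and let $B$ be the set of black pieces. For $z\in Z$, let $\psi(z)$ be the black piece to which the piece of $z$ points, or $\infty$ if the piece of $z$ starts with a leg. The rest of $\theta$ amounts to a bijection $\eta:B\to Z$, and acyclicity is the condition in Lemma~\ref{lem:cayley}. Hence there are $r\,(b-1)!\,(n-b)!$ admissible choices of $\theta$.

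\smallskip
\emph{Step 3: summing over the white vertices.} We give a weight $t$ to each leg and a weight $s$ to each marked element of $X$. Put
\[
u=\frac{1+s}{1-t},\qquad \bar u=\frac{1-s}{1+t}.
\]
Consider a white vertex with $d$ elements of $X$, and ignore the parity condition for the moment. The choices of legs and marks at this vertex have generating function $u^d$.

Now distinguish one of its half-edges that is counted by $r$. Going backwards from it, we meet $i$ elements of $X$, itself included, before the first leg, for some $1\leq i\leq d$. These elements are unmarked, and the last one met is preceded by at least one leg. The other $d-i$ elements, and the legs before them, are unconstrained. The generating function with a distinguished half-edge is thus
\[
d\,\frac{t}{1-t}\sum_{i=1}^du^{d-i}=\frac{d\,t}{s+t}\,(u^d-1).
\]
The parity condition and the weight $2$ of the vertex replace a series $F(s,t)$ with $F(s,t)-F(-s,-t)$. Our two series become $u^d-\bar u^d$ and $\frac{d\,t}{s+t}(u^d-\bar u^d)$.

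Let $\lambda$ be the cycle type of $\rho$. Summing over the vertex that carries the distinguished half-edge, we find that the white configurations, weighted by $r$, have generating function
\[
\frac{n\,t}{s+t}\prod_j\big(u^{\lambda_j}-\bar u^{\lambda_j}\big)
=\frac{n}{(1-t^2)^n}\sum_{a=1}^n\Phi_a(\rho)\,t\,(s+t)^{a-1}(1+st)^{n-a}.
\]
Here we used $(1-t^2)u=(1+st)+(s+t)$ and $(1-t^2)\bar u=(1+st)-(s+t)$.

\smallskip
\emph{Step 4: conclusion.} Substitute these expressions in \eqref{eq:sum}, cancel $(1-t^2)^{-n}$, and divide by $4^nn!$. We obtain
\begin{equation}\label{eq:conv}
\frac1{n!}\sum_\theta\frac{\Phi_{\rho_\theta}(t)}{2^n}
=\sum_{a,b}\frac{\Phi_a(\rho)}{2^n}\,\frac{\Phi_b(\pi)}{2^n}\,
\frac{[s^{n-b}]\ t\,(s+t)^{a-1}(1+st)^{n-a}}{\binom{n-1}{n-b}}.
\end{equation}
The left-hand side is the expectation of $t^{\,n-|A(\rho_1\rho_2)|}$. For a fixed set $A\subseteq[n-1]$ of size $n-a$, we have
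\[
\sum_{A'\subseteq[n-1]}s^{|A'|}\,t^{\,n-|A\sd A'|}=t\,(s+t)^{a-1}(1+st)^{n-a}.
\]
So the right-hand side of \eqref{eq:conv} is the expectation of $t^{\,n-|A_1\sd A_2|}$.
\end{proof}

\subsection{Proof of the formula}

\begin{proof}[Proof of Theorem~\ref{thm:PS}]
Let $C_i$ be the conjugacy class of type $\lambda^{(i)}$, and take the $\rho_i$ independent and uniform in $C_i$. The coefficient $\Phi_1(\rho)$ equals $2n$ if $\rho$ is an $n$-cycle, and $0$ otherwise. Theorem~\ref{thm:conv} therefore gives
\[
\PP(\rho_1\cdots\rho_m\text{ is an $n$-cycle})=\frac{2^{n-1}}{n}\,\PP\big(A_1\sd\cdots\sd A_m=[n-1]\big).
\]
The left-hand side equals $(n-1)!\,c_{\boldsymbol\lambda}/\prod_i|C_i|$.

The size of $A_i$ is always of the form $r_i=n-\ell_i-2g_i$ with $g_i\geq0$. We have $|C_i|=n!/\big(a(\lambda^{(i)})\prod_j\lambda^{(i)}_j\big)$ and $\binom{d}{2p+1}=\frac{d}{2p+1}\binom{d-1}{2p}$. Hence each given set $A\subseteq[n-1]$ of size $r_i$ satisfies
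\[
|C_i|\ \PP(A_i=A)=\frac{|C_i|\,\Phi_{\ell_i+2g_i}(\rho_i)}{2^n\binom{n-1}{r_i}}=\frac{n\;r_i!\;S_{g_i}(\lambda^{(i)})}{2^{n-\ell_i}\,a(\lambda^{(i)})}.
\]

Let $N(r_1,\dots,r_m)$ be the number of tuples of subsets of $[n-1]$, of sizes $r_1,\dots,r_m$, whose symmetric difference is $[n-1]$. Choosing such a tuple, and a bijection from each $R_i$ onto the $i$-th subset, is the same as choosing a partition counted by $Q$ and numbering its blocks. Thus
\[
N(r_1,\dots,r_m)\prod_ir_i!=(n-1)!\ Q(r_1,\dots,r_m).
\]
This number vanishes unless $\sum_ir_i\geq n-1$, that is, unless $g_0=g-g_1-\dots-g_m$ is nonnegative. Putting these identities together,
\[
c_{\boldsymbol\lambda}=\frac{2^{n-1}\,n^{m-1}}{2^{\sum_i(n-\ell_i)}\prod_ia(\lambda^{(i)})}\sum_{g_0+\dots+g_m=g}Q(r_1,\dots,r_m)\prod_{i=1}^mS_{g_i}(\lambda^{(i)}).
\]
The formula follows, since $\sum_i(n-\ell_i)=n-1+2g$.
\end{proof}

\subsection{Conclusion}

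Three questions remain open. First, our proof of Theorem~\ref{thm:PS} is not a single bijection, because it goes through generating functions and cancels the factor $(1-t^2)^{-n}$. A direct bijection for \eqref{eq:conv} would give one. Second, we do not know whether the time in Theorem~\ref{thm:uni} can be reduced to $O(n)$ when $g$ is proportional to $n$. Third, all our maps are orientable, and we have no analogue of Theorem~\ref{thm:main} on non-orientable surfaces.

\end{document}
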